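\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler-Einstein currents and the length-area method]{Metric completions of K\"ahler-Einstein currents by the length-area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Song's theorem that the K\"ahler-Einstein currents on Calabi-Yau varieties and canonical models with crepant singularities define compact length spaces homeomorphic to the underlying varieties. The homeomorphism and the diameter bound both come from one elementary estimate for the lengths of line segments in $\C^n$. No $L^2$-estimate for $\overline\partial$, no peak section and no continuity of the K\"ahler potential is used.
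\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Pluripotential theory produces K\"ahler-Einstein metrics on singular varieties as currents with bounded potentials which are smooth on the regular part \cite{EGZ1, Z}. The construction says little about distances near the singular set, and a basic question is whether the metric completion of the regular part is the variety itself. For limits of polarized K\"ahler-Einstein manifolds, Donaldson and Sun \cite{DS} identified the metric limit with a projective variety by proving Tian's partial $C^0$-estimate. Song \cite{S} adapted their method to varieties with crepant singularities. It was developed further by La Nave-Tian-Zhang \cite{LTZ}, Sz\'ekelyhidi \cite{Sz} and Guo-Song-Sturm \cite{GSS2}, and the last work covers all compact K\"ahler spaces with klt singularities. These proofs analyze the tangent cones of the completion and then separate its points by holomorphic sections obtained from H\"ormander's estimate.

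A second approach, due to Y. Li \cite{Li} and Guedj-Guenancia-Zeriahi \cite{GGZ}, converts a modulus of continuity of the potential into one of the distance. Guo-Song-Sturm \cite{GSS1} carried it over to normal varieties by means of finite projections, and obtained the homeomorphism for K\"ahler currents with H\"older continuous potentials. At singular points that hypothesis is itself a hard theorem. For smoothable varieties, for instance, it rests on the partial $C^0$-estimate and Bergman approximation (see the introductions of \cite{GSS1, GSS2}).

We show here that boundedness of the potential suffices, once metric balls are known to have volume at least a power of their radius. This gives a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{S}}]\label{main1} Suppose that $L$ is an ample $\mathbb{Q}$-line bundle on a projective Calabi-Yau variety $X$ of dimension $n$ with crepant singularities. Then $c_1(L)$ contains exactly one Ricci-flat current $\omega_{KE}$ with bounded local potentials, and the following hold.
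\begin{enumerate}
\item On the regular part $X_{reg}$, $\omega_{KE}$ is a smooth K\"ahler metric with $Ric(\omega_{KE})=0$.
\smallskip
\item The completion $\hat X$ of $(X_{reg}, \omega_{KE})$ is a compact length space, and the identity of $X_{reg}$ extends to a homeomorphism $\hat X\rightarrow X$.
\smallskip
\item The metric regular set $\R\subset \hat X$ is open, dense and convex. Its complement $\Sc$ is closed and has Hausdorff dimension at most $2n-4$.
\smallskip
\item $\R=X_{reg}$.
\end{enumerate}
\end{theorem}

Here $\R$ consists of the points all of whose tangent cones are isometric to $\mathbb{R}^{2n}$. Existence, uniqueness and (1) are due to \cite{EGZ1}. Statement (4) is due to Rong-Zhang \cite{RZ}, and (3) comes from the general theory of Ricci limit spaces. The new content of \cite{S} is the homeomorphism in (2). Our proof applies equally to negative curvature.

\begin{theorem}[{\cite[Theorem 1.2]{S}}]\label{main2} Suppose that $X$ is a normal projective variety of dimension $n$ with crepant singularities and that $K_X$ is ample. Then $c_1(K_X)$ contains exactly one K\"ahler-Einstein current $\omega_{KE}$ with bounded local potentials. It is smooth on $X_{reg}$, where $Ric(\omega_{KE})=-\omega_{KE}$, and it satisfies (2), (3) and (4) of Theorem \ref{main1}.
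\end{theorem}

The extra difficulty in Theorem \ref{main2} is the diameter bound. In \cite{S} it requires a local version of the peak section argument and a second order estimate on a blow-up; later proofs use auxiliary Monge-Amp\`ere equations \cite{FGS, GPSS}. For us it is a second application of the estimate which gives the homeomorphism. The third theorem of \cite{S}, on degenerating families, is a separate result and is not considered here.

Both homeomorphisms are instances of the following criterion, which involves no curvature assumption.

\begin{theorem}\label{main3} Let $X\subset \CP^N$ be a normal projective variety and $\chi$ a positive multiple of $\omega_{FS}|_X$. Let $\omega=\chi+\ddbar\varphi$ be a K\"ahler metric on $X_{reg}$, with $\varphi$ smooth and bounded on $X_{reg}$. Let $\Omega$ be a smooth volume form on a resolution of $X$ which is an isomorphism over $X_{reg}$. Suppose that $d$ is a distance on $X_{reg}$ such that, for some $c, q>0$,
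\begin{enumerate}
\item[(a)] $c\, d_{FS}\leq d\leq d_\omega$, where $d_{FS}$ is the distance of $\CP^N$ and $d_\omega$ is the path distance of $(X_{reg},\omega)$,
\smallskip
\item[(b)] $\Omega(B_d(x,r))\geq c r^q$ for all $x\in X_{reg}$ and $0<r\leq 1$.
\end{enumerate}
Then the identity of $X_{reg}$ extends to a homeomorphism from the completion of $(X_{reg}, d)$ onto $X$.
\end{theorem}

The idea is as follows. Project $X$ onto $\CP^n$ by a finite map of degree $m$ and push $\omega$ forward. Since the potential is bounded, the Lelong mass ratio of the resulting current at a given point satisfies $\nu(r)=o(1/\log r^{-1})$. The length-area method on complex lines shows that a subset of the Euclidean ball $B_r$ of measure at least a power of $r$ is joined to most points of $B_r$ by segments of length $O(\sqrt{\nu(r)\log r^{-1}})$, and this tends to $0$. Thus every point of the completion lying over the center of $B_r$ is close to one of the $m$ preimages of a typical point of $B_r$, and there can be at most $m$ such points. On the other hand, normality makes the fibres over $X$ connected. Hence they are single points.

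The closest earlier work is \cite{GSS1}, where a metric is also pushed forward by a finite projection and lengths of segments are averaged. Such averages appear in \cite{GGZ} as well. Our segment estimate, Lemma \ref{seg}, is essentially a dual form of the Moser-Trudinger inequality of Dinh-Marinescu-Vu \cite{DMV}, and we give a direct proof. What we add is the observation that its square root exactly matches the decay of $\nu$ for a bounded potential, together with the counting argument, which makes any control of monodromy unnecessary. Our proof of (4) is a topological variant of the argument in \cite{RZ}.

Apart from classical facts, we use only the three theorems stated in section 2.1. They all predate \cite{S}, and no result of \cite{S} is used. The two concerning Ricci limit spaces enter only in section 4.4, after the limit space has been shown to be homeomorphic to $X$. They give (3) and (4), and the resulting convexity identifies the limit distance with the path distance.

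\section{Preliminaries}

Varieties carry their analytic topology, and factors of $2\pi$ are absorbed in Chern classes. We write $B_r$ for the Euclidean ball of radius $r$ about $0\in\C^n$ and $|E|$ for Lebesgue measure. The positive constants $c$ and $C$ may change from line to line.

\subsection{Crepant singularities and known results}

\begin{definition} A normal projective variety $X$ with $\mathbb{Q}$-Cartier canonical divisor has crepant singularities if it has a resolution $\pi: X'\rightarrow X$ by a projective manifold with $K_{X'}=\pi^*K_X$. Such an $X$ is Calabi-Yau if $K_X$ is numerically trivial.
\end{definition}

The Jacobian of a crepant resolution has no zeros over $X_{reg}$, so $\pi$ is an isomorphism there and we regard $X_{reg}$ as a subset of $X'$. By Zariski's main theorem, the fibre over a singular point has positive dimension.

To treat the two theorems together, put $\lambda=0$ in Theorem \ref{main1}, and $\lambda=1$, $L=K_X$ in Theorem \ref{main2}. Embed $X$ in $\CP^N$ by a power $L^k$, and let $\chi=k^{-1}\omega_{FS}|_X$. We also write $\chi$ for its pullback to $X'$. Since $c_1(K_{X'})=\lambda[\chi]$, there is a smooth volume form $\Omega$ on $X'$ with
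$$\ddbar\log\Omega=\lambda\chi, \qquad \int_{X'}\Omega=\int_{X'}\chi^n.$$
Fix a K\"ahler form $\theta$ on $X'$. The first result that we quote is the degenerate version of Ko\l odziej's theory \cite{K}.

\begin{theorem}[\cite{EGZ1, EGZ2, DP, Z}]\label{egz} With the above notation, the following hold.
\begin{enumerate}
\item The equation $(\chi+\ddbar\varphi)^n=e^{\lambda\varphi}\Omega$ has a bounded $\chi$-plurisubharmonic solution, which is unique up to a constant if $\lambda=0$ and unique if $\lambda=1$. It defines the unique K\"ahler-Einstein current $\omega_{KE}=\chi+\ddbar\varphi\in c_1(L)$ with bounded local potentials.
\smallskip
\item For each $A>0$ there is $C>0$ such that, if $0<t\leq 1$ and $\chi+t\theta+\ddbar u$ is a K\"ahler form on $X'$ with volume form at most $A\Omega$, then $\sup u-\inf u\leq C$.
\end{enumerate}
\end{theorem}

The second is a weak form of the Reifenberg theorem of Cheeger and Colding.

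\begin{theorem}[{\cite[Appendix 1]{CC}}]\label{reif} There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $(M,g)$ be a closed Riemannian manifold of dimension $2n$ with $Ric(g)\geq-\epsilon_0r^{-2}g$. If the Gromov-Hausdorff distance from $B_g(p,r)$ to $B_r$ is less than $\epsilon_0r$, then $B_g(p,\epsilon_0r)$ is contractible in $M$.
\end{theorem}

The third is the structure theorem of Tian and Wang. For Einstein metrics it is due to Cheeger-Colding-Tian \cite{CCT} and Colding-Naber \cite{CN}.

\begin{theorem}[{\cite[Theorem 2]{TW}}]\label{tw} Let $(M_j,\omega_j)$ be closed K\"ahler manifolds of dimension $n$ with $Ric(\omega_j)\geq-\omega_j$, with unit balls of volume bounded below, and converging in Gromov-Hausdorff topology to $Z$. Let $\lambda\in\{0,1\}$. Suppose that the solution $\omega_j(s)$ of $\partial_s\omega=-Ric(\omega)-\lambda\omega$ starting at $\omega_j$ exists for $0\leq s\leq1$, and that
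$$\int_{M_j}|Ric(\omega_j)+\lambda\omega_j|\,\omega_j^n+\int_0^1\int_{M_j}|H_j|\,\omega_j(s)^n\,ds\rightarrow0,$$
where $H_j=tr_{\omega_j(s)}Ric(\omega_j(s))+n\lambda$. Then the regular set of $Z$ is open and convex, and its complement has Hausdorff dimension at most $2n-4$.
\end{theorem}

In particular, any two regular points are joined by a minimizing geodesic consisting of regular points.

\subsection{Finite projections}

In this subsection $X\subset\CP^N$ is any normal projective variety of dimension $n$, $\pi:X'\rightarrow X$ is a resolution which is an isomorphism over $X_{reg}$, and $\Omega$ is a smooth volume form on $X'$.

Projection from a linear subspace of dimension $N-n-1$ disjoint from $X$ gives a finite surjective map
$$f:X\rightarrow\CP^n,$$
whose degree we call $m$. It is holomorphic on a neighborhood of $X$ in $\CP^N$, hence Lipschitz for $d_{FS}$, and $\omega_{FS}|_X=f^*\omega_{FS}+\ddbar\beta$ with $\beta$ smooth. Choose a hypersurface $D\subset\CP^n$ containing the branch locus and the image of the singular set. Then $X^\circ=f^{-1}(\CP^n\setminus D)\subset X_{reg}$ has full measure and is an unramified $m$-sheeted covering of $\CP^n\setminus D$. We put $F=f\circ\pi$. By an affine chart of $\CP^n$ we mean a standard one, up to a unitary transformation.

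\begin{lemma}\label{vol} There are $a, c>0$ such that $|f(A)|\geq c\,\Omega(A)^a$ for every open set $A\subset X^\circ$ whose image lies in an affine chart.
\end{lemma}

\begin{proof} Write $F^*\omega_{FS}^n=J\Omega$. Locally on $X'$, $J$ is a smooth positive multiple of $|h|^2$ for a holomorphic function $h\not\equiv0$. Hence $J^{-\epsilon}$ is integrable for some $\epsilon>0$. By H\"older's inequality,
$$\Omega(A)^{1+\epsilon}\leq\Big(\int_AJ\Omega\Big)^{\epsilon}\int_{X'}J^{-\epsilon}\Omega\leq C\Big(m\int_{f(A)}\omega_{FS}^n\Big)^\epsilon\leq C|f(A)|^\epsilon. \qedhere$$
\end{proof}

\section{K\"ahler metrics with bounded potentials}

This section contains the proof of Theorem \ref{main3}.

\subsection{A length-area estimate}

Let $D\subset\C^n$ be a proper algebraic subset and $\psi$ a plurisubharmonic function on $\C^n$ which is smooth outside $D$. Let $\Delta$ be the Euclidean Laplacian and $\sigma$ the invariant probability measure on the unit sphere $S\subset\C^n$. We set
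$$\nu(r)=r^{2-2n}\int_{B_r}\Delta\psi.$$

\begin{lemma}\label{lelong} If $\psi$ is bounded near $0$, then $\nu(r)\log r^{-1}\rightarrow0$ as $r\rightarrow0$.
\end{lemma}

\begin{proof} The mean value $M(r)=\int_S\psi(r\xi)\,d\sigma(\xi)$ is a nondecreasing convex function of $\log r$. By Gauss' formula its left derivative in $\log r$ is $c_n\nu(r)$, where $c_n>0$ depends only on $n$. Since $\psi$ is bounded, $M(r)$ has a finite limit as $r\rightarrow0$. By convexity,
$$\tfrac12c_n\nu(r)\log r^{-1}\leq M(\sqrt r)-M(r)\rightarrow0. \qedhere$$
\end{proof}

For $\xi\in S$ let $Q(z,\xi)=4\sum\psi_{j\bar k}(z)\xi^j\bar\xi^k$ if $z\notin D$, and $Q(z,\xi)=0$ if $z\in D$. Outside $D$ this is the Laplacian of $\psi$ along the complex line in the direction $\xi$, so $0\leq Q\leq\Delta\psi$. For $z=b+\rho\xi$ with $\rho\geq0$, put
$$\ell(b,z)=\int_0^\rho Q(b+s\xi,\xi)^{1/2}\,ds.$$
If the segment $[b,z]$ misses $D$, then its length with respect to $\ddbar\psi$ is at most $\ell(b,z)$.

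\begin{lemma}\label{seg} There is $C_n>0$, depending only on $n$, such that for every $r>0$ and every measurable $E\subset B_r$ of positive measure,
$$\frac1{|E|\,|B_r|}\int_E\int_{B_r}\ell(b,z)\,dz\,db\leq C_n\Big(\nu(4r)\log\frac{2|B_r|}{|E|}\Big)^{1/2}.$$
\end{lemma}

\begin{proof} The constants in this proof depend only on $n$. There are three steps.

\begin{enumerate}

\item We claim that for every $b\in B_r$,
\begin{equation}\label{area}
\int_S\int_0^{2r}Q(b+s\xi,\xi)\,s\,ds\,d\sigma(\xi)\leq C\nu(4r).
\end{equation}
Assume first that $\psi$ is smooth everywhere. Gauss' formula on the complex line $b+\C\xi$ reads
$$\int_0^{2\pi}\int_0^RQ(b+se^{i\alpha}\xi,\xi)\,s\,ds\,d\alpha=R\frac d{dR}\int_0^{2\pi}\psi(b+Re^{i\alpha}\xi)\,d\alpha.$$
Both $Q(z,\xi)$ and $\sigma$ are invariant under $\xi\mapsto e^{i\alpha}\xi$. Integrating in $\xi$ and then using Gauss' formula in $\C^n$, we get
\begin{align*}
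\int_S\int_0^RQ(b+s\xi,\xi)\,s\,ds\,d\sigma&=R\frac d{dR}\int_S\psi(b+R\xi)\,d\sigma\\
&=c_nR^{2-2n}\int_{b+B_R}\Delta\psi.
\end{align*}
Take $R=2r$, so that $b+B_R\subset B_{3r}$. In general, apply this to the mollifications $\psi_\epsilon$ with $\epsilon<r$. They are plurisubharmonic, converge smoothly to $\psi$ outside $D$, and satisfy $\int_{B_{3r}}\Delta\psi_\epsilon\leq\int_{B_{4r}}\Delta\psi$. Fatou's lemma gives (\ref{area}).

\medskip

\item Define $\delta\in(0,1]$ by $|E|=\delta^2|B_r|$, and cut each ray at $s=\delta r$. For the outer part, (\ref{area}) and the Cauchy-Schwarz inequality give, for every $b\in B_r$,
$$\int_S\int_{\delta r}^{2r}Q(b+s\xi,\xi)^{1/2}\,ds\,d\sigma\leq C\Big(\nu(4r)\log\frac2\delta\Big)^{1/2}.$$
For the inner part we average in $b$ instead. For fixed $\xi$ and $s\leq\delta r$,
$$\frac1{|E|}\int_EQ(b+s\xi,\xi)^{1/2}\,db\leq\Big(\frac1{|E|}\int_{B_{4r}}\Delta\psi\Big)^{1/2}\leq\frac{C\nu(4r)^{1/2}}{\delta r}.$$
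Integrate this over $0\leq s\leq\delta r$ and $\xi\in S$, and add the two parts:
\begin{equation}\label{rays}
\frac1{|E|}\int_E\int_S\int_0^{2r}Q(b+s\xi,\xi)^{1/2}\,ds\,d\sigma\,db\leq C\Big(\nu(4r)\log\frac2{\delta^2}\Big)^{1/2}.
\end{equation}

\medskip

\item For $b\in B_r$ we have $B_r\subset b+B_{2r}$. In polar coordinates about $b$,
$$\frac1{|B_r|}\int_{B_r}\ell(b,z)\,dz\leq2^{2n}\int_S\int_0^{2r}Q(b+s\xi,\xi)^{1/2}\,ds\,d\sigma.$$
The lemma now follows from (\ref{rays}). \qedhere

\end{enumerate}
\end{proof}

We will use Lemma \ref{seg} only through the next proposition. On a finite covering, $f_*\omega$ is the sum of the forms $\omega$ over the sheets.

\begin{proposition}\label{key} Let $f:Y\rightarrow\C^n\setminus D$ be a finite unramified holomorphic covering and $\omega$ a K\"ahler metric on $Y$ with $f_*\omega=\ddbar\psi$ outside $D$. Let $u$ be a $1$-Lipschitz function on $(Y,\omega)$ with $u\geq0$, and let $A\subset Y$ be a nonempty open set with $f(A)\subset B_r$. Then
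$$\frac1{|B_r|}\int_{B_r\setminus D}\Big(\min_{f^{-1}(z)}u\Big)dz\leq\sup_Au+C_n\Big(\nu(4r)\log\frac{2|B_r|}{|f(A)|}\Big)^{1/2}.$$
\end{proposition}

\begin{proof} Let $b\in f(A)$. Since $b\notin D$, each complex line through $b$ meets $D$ in finitely many points, so $[b,z]$ misses $D$ for almost every $z$. Lift such a segment to a path which starts in $A$. The lift ends in $f^{-1}(z)$, and its length is at most $\ell(b,z)$ because $\omega\leq f^*f_*\omega$. Hence
$$\min_{f^{-1}(z)}u\leq\sup_Au+\ell(b,z).$$
Average over $b\in f(A)$ and $z\in B_r$, and apply Lemma \ref{seg}.
\end{proof}

\subsection{Separating points}

Assume the hypotheses of Theorem \ref{main3}, and let $(Z,d)$ be the completion of $(X_{reg},d)$. Since $\Omega$ has finite mass, (b) bounds the number of disjoint balls of any given radius. So $Z$ is compact. By (a), the inclusion $X_{reg}\rightarrow Z$ is continuous and the identity extends to a Lipschitz map
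$$\Phi:(Z,d)\rightarrow(X,d_{FS}).$$
Its image is closed and contains $X_{reg}$, so $\Phi$ is surjective. By density, (b) holds for balls centered at any point of $Z$, with a smaller $c$. Let $f$, $m$, $\beta$, $D$ and $X^\circ$ be as in section 2.2.

\begin{lemma}\label{finite} Each fibre of $\Phi$ has at most $m$ points.
\end{lemma}

\begin{proof} Suppose that $p_0,\dots,p_m$ are distinct points of $\Phi^{-1}(x)$. Take an affine chart $\C^n$ centered at $f(x)$, and write $\chi=\tau\omega_{FS}|_X$. For $z\in\C^n\setminus D$ put
$$\psi(z)=m\tau\log(1+|z|^2)+\sum_{y\in f^{-1}(z)}(\varphi+\tau\beta)(y).$$
Then $\ddbar\psi=f_*\omega$ outside $D$. As $\varphi$ and $\beta$ are bounded, $\psi$ extends across $D$ to a locally bounded plurisubharmonic function.

Since $f\circ\Phi$ is Lipschitz, there is $\kappa>0$ such that for all small $r$ the sets $A_i=B_d(p_i,\kappa r)\cap X^\circ$ satisfy $f(A_i)\subset B_r$. By (b) and Lemma \ref{vol}, $|f(A_i)|\geq cr^{aq}$. The function $u=d(p_i,\cdot)$ is $1$-Lipschitz for $\omega$ by (a). Proposition \ref{key} therefore gives
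$$\frac1{|B_r|}\int_{B_r\setminus D}d\big(p_i,f^{-1}(z)\big)\,dz\leq\kappa r+C\big(\nu(4r)\log r^{-1}\big)^{1/2}.$$
By Lemma \ref{lelong}, the right side tends to $0$ as $r\rightarrow0$.

However, $f^{-1}(z)$ has only $m$ points, so one of them is a nearest point for two of $p_0,\dots,p_m$. By the triangle inequality,
$$\sum_{i=0}^md\big(p_i,f^{-1}(z)\big)\geq\min_{i\neq j}d(p_i,p_j)>0$$
for every $z\in B_r\setminus D$. This is a contradiction.
\end{proof}

\begin{lemma}\label{conn} Each fibre of $\Phi$ is connected.
\end{lemma}

\begin{proof} Let $U_1\supset U_2\supset\cdots$ be connected open neighborhoods of $x\in X$ whose diameters for $d_{FS}$ tend to $0$. Because $X$ is normal, $U_j\cap X_{reg}$ is connected. Its closure $Z_j$ in $Z$ is then compact and connected. The set $U_j\cap X_{reg}$ is dense in the open set $\Phi^{-1}(U_j)$, so
$$\Phi^{-1}(U_j)\subset Z_j\subset\Phi^{-1}(\overline{U_j}).$$
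Thus $\Phi^{-1}(x)=\bigcap_jZ_j$ is a decreasing intersection of compact connected sets, and so it is connected.
\end{proof}

\noindent{\it Proof of Theorem \ref{main3}.} By Lemmas \ref{finite} and \ref{conn}, each fibre of $\Phi$ is a single point. So $\Phi$ is a continuous bijection between compact metric spaces, and hence a homeomorphism. \qed

\section{Calabi-Yau varieties and canonical models with crepant singularities}

We return to the notation of section 2.1 and prove Theorems \ref{main1} and \ref{main2}.

\subsection{A priori estimates}

For $0<t\leq1$ define $c_t$ by $e^{c_t}\int_{X'}\Omega=\int_{X'}(\chi+t\theta)^n$. Then $c_t$ is bounded and tends to $0$ with $t$. By the theorems of Aubin and Yau \cite{A, Y1}, there is a K\"ahler metric $\omega_t=\chi+t\theta+\ddbar\varphi_t$ on $X'$ with
\begin{equation}\label{ma}
\omega_t^n=e^{\lambda\varphi_t+c_t}\Omega.
\end{equation}
If $\lambda=0$ we normalize by $\sup\varphi_t=0$. Equation (\ref{ma}) gives
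\begin{equation}\label{ric}
Ric(\omega_t)=-\lambda\omega_t+\lambda t\theta\geq-\omega_t.
\end{equation}
Let $d_t$ and $B_t(p,r)$ denote the distance and the balls of $(X',\omega_t)$. From now on all constants are independent of $t$. The next lemma is standard (cf. \cite{Ts, To}), and we recall its proof.

\begin{lemma}\label{apriori} We have $|\varphi_t|\leq C$ and $\chi\leq C\omega_t$ on $X'$. On compact subsets of $X_{reg}$, the metrics $\omega_t$ are uniformly equivalent to $\chi$ and converge smoothly to $\omega_{KE}$ as $t\rightarrow0$.
\end{lemma}

\begin{proof} If $\lambda=1$, evaluating (\ref{ma}) at a maximum point of $\varphi_t$ gives $\varphi_t\leq C$, while $\int e^{\varphi_t}\Omega=\int\Omega$ gives $\sup\varphi_t\geq0$. So in both cases $\omega_t^n\leq C\Omega$, and Theorem \ref{egz}(2) yields $|\varphi_t|\leq C$.

Let $h=tr_{\omega_t}\chi$ and let $\Delta_t=tr_{\omega_t}\ddbar$. By (\ref{ric}), the Chern-Lu inequality \cite{Y2} for the map $X'\rightarrow\CP^N$ gives $\Delta_t\log h\geq-1-Bh$ where $h>0$, with $B$ independent of $t$. Since $\Delta_t\varphi_t\leq n-h$,
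$$\Delta_t\big(\log h-(B+1)\varphi_t\big)\geq h-1-(B+1)n.$$
The maximum principle and the bound on $\varphi_t$ give $h\leq C$.

On a compact subset of $X_{reg}$, the bounds $\chi\leq C\omega_t$ and $\omega_t^n\leq C\Omega$ make $\omega_t$ uniformly equivalent to $\chi$. The interior Evans-Krylov and Schauder estimates then bound all derivatives of $\varphi_t$. Any limit as $t\rightarrow0$ is a bounded solution of the equation in Theorem \ref{egz}(1) on $X_{reg}$. It extends to a solution on $X'$, because Monge-Amp\`ere measures of bounded potentials do not charge analytic sets. By uniqueness, it is a potential of $\omega_{KE}$.
\end{proof}

In particular $\omega_{KE}$ is a smooth K\"ahler-Einstein metric on $X_{reg}$, and $C^{-1}\Omega\leq\omega_t^n\leq C\Omega$ on $X'$.

\subsection{Diameter bound}

\begin{proposition}\label{diam} The diameter of $(X',\omega_t)$ is uniformly bounded, and
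\begin{equation}\label{nc}
\Omega(B_t(p,r))\geq cr^{2n}\qquad\text{for all }p\in X',~0<r\leq1.
\end{equation}
\end{proposition}

\begin{proof} Fix $o\in X_{reg}$. By Lemma \ref{apriori}, $\Omega(B_t(o,1))\geq c$. Let $p\in X'$ and $R=d_t(o,p)$. Since $B_t(o,1)\subset B_t(p,R+1)$, the Bishop-Gromov inequality and (\ref{ric}) give
\begin{equation}\label{bg}
\Omega(B_t(p,r))\geq cr^{2n}e^{-CR},\qquad0<r\leq1.
\end{equation}
It remains to bound $R$.

Let $F=f\circ\pi$ and $D$ be as in section 2.2. The balls of radius $r_0=\sqrt n+1$ in the $n+1$ standard charts cover $\CP^n$. By (\ref{bg}), for one of these charts the set
$$A=B_t(p,1)\cap F^{-1}(B_{r_0}\setminus D)$$
has $\Omega(A)\geq ce^{-CR}$. By Lemma \ref{vol}, $|f(A)|\geq ce^{-CR}$ with new constants.

The closed positive current $F_*\omega_t$ has mass $\int_{X'}\omega_t\wedge F^*\omega_{FS}^{n-1}\leq C$, as this number is cohomological. So in our chart $F_*\omega_t=\ddbar\psi$, where $\psi$ is plurisubharmonic, smooth outside $D$, and has $\nu(4r_0)\leq C$. Proposition \ref{key} with $u=d_t(p,\cdot)$ gives
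$$\int_{B_{r_0}\setminus D}d_t\big(p,F^{-1}(z)\big)\,dz\leq C\sqrt{1+R}.$$
In each chart fix once and for all a closed ball $B'\subset B_{r_0}\setminus D$. Then $F^{-1}(B')$ is a compact subset of the connected manifold $X_{reg}$, so it lies in $B_t(o,C)$ by Lemma \ref{apriori}. The integrand above is therefore at least $R-C$ on $B'$. Hence
$$(R-C)|B'|\leq C\sqrt{1+R},$$
which bounds $R$.
\end{proof}

\subsection{Gromov-Hausdorff limits}

By Lemma \ref{apriori}, the functions $d_t$ are locally uniformly bounded and locally uniformly Lipschitz on $X_{reg}\times X_{reg}$. Choose $t_j\rightarrow0$ such that $d_{t_j}$ converges locally uniformly there, and call the limit $d$. Write $d_{KE}$ for the path distance of $(X_{reg},\omega_{KE})$.

\begin{proposition}\label{gh} The function $d$ extends to a distance on $X$ which induces the analytic topology, and
\begin{equation}\label{unif}
\sup_{p,p'\in X'}\big|d_{t_j}(p,p')-d(\pi(p),\pi(p'))\big|\rightarrow0.
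\end{equation}
In particular $(X,d)$ is a compact length space and is the Gromov-Hausdorff limit of $(X',\omega_{t_j})$. Moreover, $d=d_{KE}$ on a neighborhood of each point of $X_{reg}$.
\end{proposition}

\begin{proof} The bound $\chi\leq C\omega_t$ gives
\begin{equation}\label{lip}
d_{FS}(\pi(p),\pi(p'))\leq Cd_t(p,p'),
\end{equation}
and so $d\geq c\,d_{FS}$. Smooth convergence along paths in $X_{reg}$ gives $d\leq d_{KE}$. If $x\in X_{reg}$, then every point of $X_{reg}$ which lies in $B_{t_j}(x,r/2)$ for infinitely many $j$ lies in $B_d(x,r)$. Hence (\ref{nc}) and Fatou's lemma give $\Omega(B_d(x,r))\geq cr^{2n}$ for $r\leq1$. Thus Theorem \ref{main3} applies with $\omega=\omega_{KE}$, and it identifies the completion of $(X_{reg},d)$ with $X$.

Given $0<\epsilon\leq1$, choose a compact $K\subset X_{reg}$ with $\Omega(X'\setminus K)<c\epsilon^{2n}$, where $c$ is the constant in (\ref{nc}). For every $t$ and $p\in X'$ there is then $y\in K$ with $d_t(p,y)<\epsilon$. By (\ref{lip}) and the uniform continuity of $d$ on $X\times X$, we have $d(\pi(p),y)\leq\eta(\epsilon)$, where $\eta(\epsilon)\rightarrow0$ as $\epsilon\rightarrow0$. Since $d_{t_j}\rightarrow d$ uniformly on $K\times K$, the upper limit of the left side of (\ref{unif}) is at most $2\epsilon+2\eta(\epsilon)$. This proves (\ref{unif}).

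Finally let $x\in X_{reg}$, and let $V\subset X_{reg}$ be a compact neighborhood of $x$. By (\ref{lip}), the $\omega_t$-minimizing geodesics between points close enough to $x$ stay in $V$ for all $t$. As $\omega_t\rightarrow\omega_{KE}$ uniformly on $V$, we get $d\geq d_{KE}$ near $x$.
\end{proof}

\subsection{The regular set}

Let $\R$ be the metric regular set of $(X,d)$ and let $\Sc=X\setminus\R$.

\begin{lemma}\label{reg} $\R=X_{reg}$.
\end{lemma}

\begin{proof} The last statement of Proposition \ref{gh} gives $X_{reg}\subset\R$. Suppose that $x\in\R\setminus X_{reg}$. Then $\pi^{-1}(x)$ contains a projective curve $\Gamma$. Pick $p\in\Gamma$, and choose $r$ so small that $r^2\leq\epsilon_0$ and $B_d(x,r)$ is within Gromov-Hausdorff distance $\epsilon_0r/2$ of $B_r$. For large $j$, Theorem \ref{reif} applies to $B_{t_j}(p,r)$, and (\ref{unif}) shows that $\Gamma\subset B_{t_j}(p,\epsilon_0r)$. So $\Gamma$ is homologous to zero in $X'$. This contradicts $\int_\Gamma\theta>0$.
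\end{proof}

\begin{lemma}\label{convex} $\R$ is convex and $\Sc$ has Hausdorff dimension at most $2n-4$.
\end{lemma}

\begin{proof} We check the hypotheses of Theorem \ref{tw}. The Ricci and volume bounds are (\ref{ric}) and (\ref{nc}). If $\lambda=0$, the flow is stationary and both integrals vanish.

Let $\lambda=1$. The flow $\omega(s)$ starting at $\omega_t$ lies in the class $[\chi]+te^{-s}[\theta]$. This class is K\"ahler for all $s\geq0$, so the flow exists for all time \cite{Ts, TZ}. The function $H=tr_{\omega(s)}Ric(\omega(s))+n$ satisfies
$$(\partial_s-\Delta_{\omega(s)})H=|Ric(\omega(s))+\omega(s)|^2-H,$$
and $H=t\,tr_{\omega_t}\theta>0$ at $s=0$. Hence $H\geq0$ for all $s$, and
$$\int_{X'}|H|\,\omega(s)^n=nte^{-s}\,[\theta]\cdot\big([\chi]+te^{-s}[\theta]\big)^{n-1}\leq Ct.$$
At $s=0$ we also have $|Ric(\omega_t)+\omega_t|=|t\theta|_{\omega_t}\leq CH$. So both integrals in Theorem \ref{tw} are $O(t_j)$.
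\end{proof}

\noindent{\it Proof of Theorems \ref{main1} and \ref{main2}.} Existence, uniqueness and smoothness on $X_{reg}$ are given by Theorem \ref{egz}(1) and Lemma \ref{apriori}. By Lemmas \ref{reg} and \ref{convex}, any two points of $X_{reg}$ are joined by a $d$-minimizing geodesic contained in $X_{reg}$. Since $d$ and $d_{KE}$ agree locally, this curve has the same length for both, and so $d_{KE}\leq d$. Therefore $d=d_{KE}$ on $X_{reg}$, and $(X,d)$ is the completion $\hat X$. Now (2) follows from Proposition \ref{gh} and (4) from Lemma \ref{reg}. As $X_{reg}$ is open and dense in $X$, (3) follows from Lemma \ref{convex}. \qed

\medskip

Since the limit $d=d_{KE}$ does not depend on the sequence $t_j$, the whole family $(X',\omega_t)$ converges to $\hat X$ as $t\rightarrow0$, with $\pi$ as Gromov-Hausdorff approximation.

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, {\it \'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978).

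\bibitem{CC} J. Cheeger and T. H. Colding, {\it On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CCT} J. Cheeger, T. H. Colding and G. Tian, {\it On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002).

\bibitem{CN} T. H. Colding and A. Naber, {\it Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem{DP} J.-P. Demailly and N. Pali, {\it Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010).

\bibitem{DMV} T.-C. Dinh, G. Marinescu and D.-V. Vu, {\it Moser-Trudinger inequalities and complex Monge-Amp\`ere equation}, arXiv:2006.07979.

\bibitem{DS} S. Donaldson and S. Sun, {\it Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).

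\bibitem{EGZ1} P. Eyssidieux, V. Guedj and A. Zeriahi, {\it Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem{EGZ2} P. Eyssidieux, V. Guedj and A. Zeriahi, {\it A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008).

\bibitem{FGS} X. Fu, B. Guo and J. Song, {\it Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020).

\bibitem{GGZ} V. Guedj, H. Guenancia and A. Zeriahi, {\it Diameter of K\"ahler currents}, arXiv:2310.20482.

\bibitem{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, {\it Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem{GSS1} B. Guo, J. Song and J. Sturm, {\it Geometric H\"older estimates for complex Monge-Amp\`ere equations}, arXiv:2609.28982.

\bibitem{GSS2} B. Guo, J. Song and J. Sturm, {\it Ricci entropy, RCD structures and K\"ahler spaces}, arXiv:2609.28986.

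\bibitem{K} S. Ko\l odziej, {\it The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{LTZ} G. La Nave, G. Tian and Z. Zhang, {\it Bounding diameter of singular K\"ahler metric}, arXiv:1503.03159.

\bibitem{Li} Y. Li, {\it On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021).

\bibitem{RZ} X. Rong and Y. Zhang, {\it Continuity of extremal transitions and flops for Calabi-Yau manifolds}, J. Differential Geom. 89 (2011).

\bibitem{S} J. Song, {\it Riemannian geometry of K\"ahler-Einstein currents}, arXiv:1404.0445.

\bibitem{Sz} G. Sz\'ekelyhidi, {\it Singular K\"ahler-Einstein metrics and RCD spaces}, arXiv:2408.10747.

\bibitem{TW} G. Tian and B. Wang, {\it On the structure of almost Einstein manifolds}, J. Amer. Math. Soc. 28 (2015); arXiv:1202.2912.

\bibitem{TZ} G. Tian and Z. Zhang, {\it On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006).

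\bibitem{To} V. Tosatti, {\it Limiting behavior of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).

\bibitem{Ts} H. Tsuji, {\it Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).

\bibitem{Y1} S.-T. Yau, {\it On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{Y2} S.-T. Yau, {\it A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978).

\bibitem{Z} Z. Zhang, {\it On degenerate Monge-Amp\`ere equations over closed K\"ahler manifolds}, Int. Math. Res. Not. (2006).

\end{thebibliography}

\end{document}
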